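\documentclass[12pt]{article}
\usepackage{amsthm, amsmath, amssymb, enumerate}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\RN}{\mathrm{N}}
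\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Modular Heights of Shimura Curves via Hecke Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of Yuan's formula \cite{Yu} for the modular height of a quaternionic Shimura curve over a totally real field. Like the original proof, it takes the height of a CM point from Yuan--Zhang \cite{YZ}, but it needs only the statement of their theorem. The rest of the argument measures, in two ways, how much the Hecke translates of one CM divisor meet a second CM divisor on average.

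We begin with the formula and its history, and then outline the argument.

\subsection{Modular height of the Shimura curve}

Fix a totally real field $F$ of degree $n$, and a finite set $\Sigma$ of places of $F$ which has odd cardinality and includes every archimedean place. Write $\Sigma_f$ for the set of finite places in $\Sigma$, and $N_v$ for the norm of a finite place $v$. Let $\BB$ be the incoherent quaternion algebra over $\BA_F$ ramified exactly at $\Sigma$, and let $U=O_{\BB_f}^\times$ be the unit group of a maximal order of $\BB_f$.

These data define a smooth projective Shimura curve $X=X_U$ over $F$, with
$$X_\sigma(\CC)=\big(B(\sigma)^\times\bs \CH^\pm\times\BB_f^\times/U\big)\cup\{\text{cusps}\}$$
at each real place $\sigma$. Here $B(\sigma)$ is the quaternion algebra over $F$ ramified at $\Sigma\setminus\{\sigma\}$. The Hodge bundle $L$ is the $\QQ$-line bundle of modular forms of weight two. The pair $(X,L)$ has a canonical model $(\CX,\CL)$ over $O_F$, constructed in \cite[\S4]{YZ} and recalled in \S\ref{sec models}. With the Petersson metric $\|d\tau\|=2\,\mathrm{Im}(\tau)$ we obtain $\ol\CL$, and the \emph{modular height} is
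$$h_{\ol\CL}(X)=\frac{\ol\CL\cdot\ol\CL}{2\deg L}.$$

\begin{thm}[{Yuan \cite[Theorem 1.1]{Yu}}]\label{main}
For every $F$ and $\Sigma$ as above,
$$h_{\ol\CL}(X)=-\frac{\zeta_F'(-1)}{\zeta_F(-1)}-\frac12[F:\QQ]+\sum_{v\in\Sigma_f}\frac{3N_v-1}{4(N_v-1)}\log N_v.$$
\end{thm}

\subsection{The case $F=\QQ$ and the earlier proof}

If $|\Sigma|=1$, then $\CX$ is the $j$-line over $\ZZ$, and the formula is a theorem of Bost and K\"uhn which comes from Kronecker's limit formula. We only have to compare normalizations. By \cite[Theorem 6.1]{Ku}, the bundle of modular forms of weight $12$, with the norm $|f|\,(4\pi\,\mathrm{Im}\,\tau)^{6}$, has self-intersection $144\big(\frac12\zeta(-1)+\zeta'(-1)\big)$. The Kodaira--Spencer isomorphism $f\mapsto f\cdot(2\pi i\,d\tau)^6$ identifies it with $\ol\CL^{\otimes6}$. Since $2\deg L=\frac13=-4\zeta(-1)$, we get Theorem \ref{main} for this curve. \emph{From now on $|\Sigma|>1$}, so there are no cusps.

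The other curves over $\QQ$ were treated by Kudla--Rapoport--Yang \cite{KRY}; their result is not used here. For general $F$, the only earlier proof known to us is that of \cite{Yu}, and the recent work of Guo \cite{Gu} on unitary Shimura varieties takes the formula as an input. Yuan compares the two automorphic kernels of the Gross--Zagier formula \cite{YZZ}, with all their degenerate terms kept, by means of a theory of pseudo-theta and pseudo-Eisenstein series.

\subsection{Modular height of a CM point}

Let $E/F$ be a totally imaginary quadratic extension, with quadratic character $\eta$ and with relative discriminant of norm $d_{E/F}$. A point $P\in X(\ol F)$ has \emph{CM by $E$} if it lifts to a point of the tower of Shimura curves which is fixed by $E^\times$, for some embedding $\BA_E\to\BB$. It has \emph{CM by $O_E$} if the embedding can be chosen to send $\wh O_E$ into $O_{\BB_f}$. The height $h_{\ol\CL}(P)$ is the arithmetic degree of $\ol\CL$ on the closure of $P$, divided by $[F(P):F]$. Put $d_\BB=\prod_{v\in\Sigma_f}N_v$.

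\begin{thm}[{Yuan--Zhang \cite[Theorem 1.7]{YZ}}]\label{height CM}
Suppose that $|\Sigma|>1$ and that all places of $\Sigma_f$ are inert in $E$. Every point $P$ with CM by $O_E$ satisfies
$$h_{\ol\CL}(P)=-\frac{L'(0,\eta)}{L(0,\eta)}+\frac12\log\frac{d_\BB}{d_{E/F}}.$$
\end{thm}

Here and below, $L$-functions carry no gamma factors. Theorem \ref{height CM} is a deep result, and it is also an input of \cite{Yu}. What both proofs have to supply is the passage from the height of a point to the height of the curve.

\subsection{Idea of proof}

Take two different CM extensions $E_1,E_2$ of $F$. Let $D_i$ be the divisor of all points with CM by $O_{E_i}$, and let $h_i$ be the common height of these points. Let $I(\fm)$ be the finite part of the intersection number of the Hecke translate $T_\fm D_1$ with $D_2$. We study the \emph{height series}
$$I(s)=\sum_\fm I(\fm)\,\RN\fm^{-s}$$
as $s$ decreases to $2$. It behaves like a nonzero multiple of $(s-2)^{-2}+c\,(s-2)^{-1}$, and we compute $c$ twice.

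\subsubsection*{Height series}
Write the arithmetic class of $D_2$ as a multiple of $\ol\CL$ plus a class of degree zero. The height of $T_\fm D_1$ for $\ol\CL$ obeys an exact formula. Its height for the class of degree zero is governed by equidistribution, and so is the value of the Green's function. This gives
$$c=h_1+h_2-2h_{\ol\CL}(X)+2\,\frac{\zeta_\Sigma'(2)}{\zeta_\Sigma(2)},$$
where $\zeta_\Sigma$ is $\zeta_F$ without its Euler factors at $\Sigma_f$.

\subsubsection*{Divisor series}
Because $E_1\not\simeq E_2$, all intersections are proper, and none occurs at an ordinary point. As in the factorization of singular moduli, $I(\fm)$ is a finite sum of values of a divisor function of the third quadratic subfield of $E_1E_2$. A Mellin transform gives the mean value of this function, and hence a second expression for $c$, whose main terms are $L'(1,\eta_i)/L(1,\eta_i)$. By Theorem \ref{height CM} these cancel against $h_1$ and $h_2$, and Theorem \ref{main} is what remains.

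This deduction involves no Weil representation, Eisenstein series, holomorphic projection or modularity of a generating series. We never evaluate a Green's function, a self-intersection of a CM point or a vertical correction divisor. Besides Theorem \ref{height CM}, we use standard facts on the reduction of Shimura curves, listed in \S\ref{sec curves}, and a nontrivial bound for Hecke eigenvalues. No result of \cite{Yu} is used.

\subsubsection*{Sources of the ingredients}
The idea of finding $\ol\CL\cdot\ol\CL$ in pairings of Hecke translates of CM points is Yuan's; he works with a single CM field. Our formula for $I(\fm)$ is the analogue over $F$ of the theorem of Gross--Zagier \cite{GZ}, which was extended to Shimura curves over $\QQ$ by Keating--Roberts \cite{KR} and Phillips \cite{Ph}. We prove it with the refined norm form and the orbit counting of Howard--Yang \cite{HY}. The height of a Hecke translate is known from S.~Zhang \cite[Proposition 4.3.2]{Zh1} and, for the modular curve, Autissier \cite{Au}; we include a short proof. The equidistribution argument is the usual spectral one, as in \cite{CU}. Charles \cite{Ch} compared the height of a Hecke orbit with its local terms, to leading order, in order to produce exceptional isogenies. Our observation is that the next term of such a comparison, averaged over $\fm$, determines the modular height.

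\subsection{Notations and conventions}\label{sec notation}

For a place $v$, let $B(v)$ be the quaternion algebra over $F$ whose invariants differ from those of $\BB$ exactly at $v$. It is a division algebra, and it is totally definite if $v$ is finite. We identify $B(v)_w$ with $\BB_w$ for $w\neq v$. The reduced norm and trace are $q$ and $\tr$. For finite $v$, let $\varpi$ be a uniformizer of $F_v$, let $\ord_v(\varpi)=1$, and let $\breve O_v$ be the completed maximal unramified extension of $O_{F_v}$.

The letter $\fm$ denotes a nonzero ideal of $O_F$ prime to $\Sigma_f$. The variable $s$ is real with $2<s\le3$, and asymptotic statements in $s$ refer to $s\to2^+$. Put
$$Z(s)=\sum_\fm\sigma_1(\fm)\RN\fm^{-s}=\zeta_\Sigma(s)\zeta_\Sigma(s-1),\qquad \sigma_1(\fm)=\sum_{\mathfrak a\mid\fm}\RN\mathfrak a.$$

Choose a CM extension $E_2/F$ inert at $\Sigma_f$. Then choose a CM extension $E_1\not\simeq E_2$ which is inert at $\Sigma_f$ and split at every finite place ramified in $E_2$. Both exist by weak approximation. Write $\eta_i$ for their characters and $d_i=d_{E_i/F}$. Let $H=E_1\otimes_FE_2$, and let $K$ be its maximal totally real subfield. Denote by $\fD$ the different of $K/F$, and by $\chi=\eta_1\circ\RN_{K/F}$ the character of $H/K$. A prime on an ideal of $K$ denotes conjugation over $F$.

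The discriminants of $E_1$ and $E_2$ are coprime. Hence $H/K$ is unramified at all finite places, and
$$O_H=O_{E_1}\otimes_{O_F} O_{E_2},\qquad \RN\fD=d_1d_2,\qquad L(s,\chi)=L(s,\eta_1)L(s,\eta_2).$$
A prime $\fP$ of $K$ is inert in $H$ exactly when the place $v$ below it is nonsplit in both $E_i$. Then $\RN\fP=N_v$ and $v$ is inert in $E_2$. Such a $v$ is either inert in $E_1$ and split in $K$, or ramified in both $E_1$ and $K$. The places of $\Sigma_f$ are of the first kind.

\section{Shimura curves and CM points}\label{sec curves}

This section records the standard facts that we need, and introduces a quadratic form attached to the pair $(E_1,E_2)$.

\subsection{Integral models and Hecke operators}\label{sec models}

The scheme $\CX$ is normal, $\QQ$-factorial, projective and flat over $O_F$. Let $v$ be a finite place, and let $U'$ be a sufficiently small open normal subgroup of $U$ with $U'_v=U_v$. Over the local ring of $v$, the model $\CX$ is the quotient by $U/U'$ of a regular model $\CX'$ of $X_{U'}$, and $\CL$ pulls back to the relative dualizing sheaf $\omega_{\CX'}$. As $U'$ varies, these models form an \'etale tower with an action of $F_v^\times\times\BB_f^{v\times}$. See \cite[\S4]{YZ}. We refer to $\CX'$ as a model of \emph{small level}. A function or metric on $X_\sigma(\CC)$ is called smooth if its pull-back to $\CH^\pm$ is smooth.

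Suppose $v\notin\Sigma$. Then $\CX'$ is smooth, and each connected component of its geometric special fiber contains a supersingular point. Adding an Iwahori level at $v$ gives a regular model $\CY$ with two finite flat projections $p_1,p_2:\CY\to\CX'$, which are \'etale on the generic fiber. The special fiber of $\CY$ is a reduced sum $C_1+C_2$ of two smooth curves crossing at the supersingular points. The map $p_i$ sends $C_i$ isomorphically to the special fiber of $\CX'$, and it is purely inseparable of degree $N_v$ on the other curve. See \cite{Ca,Ja}, and \cite{Bu} for $F=\QQ$.

The Hecke operator $T_\fm$ sends $[z,\beta]$ to $\sum_{bU}[z,\beta b]$, where $b$ runs over the elements of $O_{\BB_f}$ whose norm generates $\fm$. It is defined over $F$ and has degree $\sigma_1(\fm)$. We have $T_v=p_{2*}p_1^*$ and
\begin{equation}\label{euler}
\sum_\fm T_\fm\,\RN\fm^{-s}=\prod_{v\notin\Sigma}\big(1-T_vN_v^{-s}+S_vN_v^{1-2s}\big)^{-1},
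\end{equation}
where $S_v$ is translation by $\varpi\in F_v^\times$, an automorphism of $(\CX,\ol\CL)$. On the generic fiber $p_1^*L=p_2^*L$, so $T_\fm L=\sigma_1(\fm)L$ in $\Pic(X)_\QQ$.

\subsection{Uniformization}\label{sec unif}

Let $v$ be a finite place and $B=B(v)$. There is a formal scheme $\CM_v$ over $\breve O_v$, with an action of $B_v^\times$, such that
\begin{equation}\label{unif}
B^\times\bs\,\CM_v\times\BB_f^{v\times}/U^v
\end{equation}
is a formal completion of $\CX_{\breve O_v}$. The same holds at small level, compatibly with all Hecke operators. The group $B^\times/O_F^\times$ acts discontinuously and generically freely. There are two cases.
\begin{enumerate}[(1)]
\item If $v\in\Sigma_f$, the completion is along the whole special fiber, and $\CM_v=\wh\Omega_{\breve O_v}\times\ZZ$, with $\wh\Omega$ the formal Drinfeld half plane \cite{BC,BZ}. An element $y\in B_v^\times=\GL_2(F_v)$ translates $\ZZ$ by $\ord_vq(y)$. The special fiber of $\wh\Omega$ is a reduced union of lines, indexed by the vertices of the Bruhat--Tits tree, and each line carries $N_v+1$ nodes.
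\item If $v\notin\Sigma$, the completion is along the supersingular locus, and $\CM_v=\coprod_\ZZ\Spf\breve O_v[[t]]$ is the Lubin--Tate space of formal $O_{F_v}$-modules of height two \cite{Ca}. The Hecke operators at $v$ act through isogenies. An element $y\in B_v^\times$ shifts the index of a disc by $\ord_vq(y)$, and $T_{v^r}$ shifts it by $r$.
\end{enumerate}
For two points $z,z'$ of the generic fiber of $\CM_v$ which reduce to smooth points, let $i(z,z')$ be their intersection multiplicity. It is $0$ if the reductions differ. Otherwise it is $\ord_v(t(z)-t(z'))$, where $t$ is a formal coordinate at the common reduction.

\subsection{CM points}\label{sec CM}

Let $E$ be $E_1$ or $E_2$. The following description of the points with CM by $E$ can be found in \cite[\S5]{Zh2} and \cite[Chapter 8]{YZZ}. They are permuted by the Galois group and preserved by the Hecke operators. At a real place they are the points $[z,\beta]$, where $z$ is a chosen fixed point of $E^\times\subset B(\sigma)^\times$. In particular, a point has CM by at most one field.

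If a finite place $v$ splits in $E$, these points have ordinary reduction, and the canonical lifting of the reduction again has CM by $E$. So the reduction determines $E$.

If $v$ is nonsplit in $E$, embed $E$ in $B=B(v)$. Then the points with CM by $E$ form the subset $E^\times\bs\,\mathcal C_v\times\BB_f^{v\times}/U^v$ of the generic fiber of \eqref{unif}, where $\mathcal C_v$ is as follows.
\begin{enumerate}[(1)]
\item If $v\in\Sigma_f$, then $\mathcal C_v=\{z\}\times\ZZ$ for a chosen fixed point $z$ of $E_v^\times$. This point is defined over $\breve O_v$, so it reduces to a smooth point.
\item If $v\notin\Sigma$, then $\mathcal C_v$ consists of the quasi-canonical liftings $z_\Lambda$, indexed by the $O_{F_v}$-lattices $\Lambda\subset E_v$. We have $\alpha z_\Lambda=z_{\alpha\Lambda}$ for $\alpha\in E_v^\times$, and $T_{v^r}z_\Lambda=\sum z_{\Lambda'}$, summed over the sublattices of colength $r$.
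\end{enumerate}
In (2), say that $\Lambda$ has conductor $c$ if its multiplier ring is $O_{F_v}+\varpi^cO_{E_v}$. We need two results of Gross \cite{Gr}; see also \cite{We}.
\begin{enumerate}[(G1)]
\item If $E_v$ is unramified and $c=0$, then $z=z_\Lambda$ is defined over $\breve O_v$, and for $y\in O_{B_v}^\times\setminus E_v$,
$$i(z,yz)=\max\{k: y\in O_{E_v}+\varpi^{k-1}O_{B_v}\}.$$
These canonical liftings, for all unramified quadratic subfields of $B_v$, form one $B_v^\times$-orbit.
\item In all other cases $\ord_vt(z_\Lambda)=1/e$, where $e=N_v^{c-1}(N_v+1)$ if $E_v$ is unramified, and $e=2N_v^c$ if $E_v$ is ramified. Hence $i(z_\Lambda,z')=1/e$ for every $\breve O_v$-point $z'$ of the same disc.
\end{enumerate}

Still for $v$ nonsplit in $E$, the points with CM by $O_E$ form the subset $E^\times\bs A$, where $A=\prod_{w\nmid\infty}'A_w$ is cut out by requiring the order to be maximal at each place. For $w\ne v$,
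$$A_w=\{\beta U_w:\ \beta^{-1}O_{E_w}\beta\subset O_{\BB_w}\}.$$
The set $A_v$ is $\mathcal C_v$ in case (1), and it consists of the $z_\Lambda$ of conductor $0$ in case (2). Thus $A_w$ is a torsor under $E_w^\times/O_{E_w}^\times$ for all $w\notin\Sigma$. For $w\in\Sigma_f$ it is a copy of $\ZZ$, on which $F_w^\times$ acts by even translations.

Finally, define $\QQ$-divisors on $X$ over $F$ by
$$D_i=\frac1{[O_{E_i}^\times:O_F^\times]}\sum_{P\text{ with CM by }O_{E_i}}P,\qquad i=1,2.$$
Let $\delta_i=\deg D_i>0$, and let $h_i$ be the value given by Theorem \ref{height CM} for $E_i$. Writing $\ol D$ for the Zariski closure of a divisor $D$, we have $\ol\CL\cdot\ol D_i=\delta_ih_i$.

\subsection{A refinement of the reduced norm}\label{sec Q}

We follow \cite[\S2]{HY}. Let $v$ be a finite or real place nonsplit in both $E_i$, and embed both fields in $B=B(v)$. The rule $(t_1\otimes t_2)y=t_1yt_2$ makes $B$ a line over $H$. The adjoint of $\lambda\in H$ for the form $\tr(x\bar y)$ is its complex conjugate $\bar\lambda$. So there is a unique $H/K$-hermitian form with $\Tr_{H/F}\langle x,y\rangle=\tr(x\bar y)$. Put $Q(y)=\langle y,y\rangle\in K$. Then
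$$\Tr_{K/F}Q(y)=q(y),\qquad Q(\lambda y)=\lambda\bar\lambda\, Q(y).$$
For invertible $y$, the element
$$\nu(y)=Q(y)/q(y)$$
has trace $1$ and depends only on $E_1^\times yE_2^\times$.

The same definitions apply to each $B_w$. Replacing $y$ by $g_1^{-1}yg_2$ and $E_{i,w}$ by $g_i^{-1}E_{i,w}g_i$, with $g_i\in B_w^\times$, does not change $\nu(y)$. So the two embeddings may be conjugated independently in local computations.

Suppose that $E_{1,w}$ and $E_{2,w}$ are isomorphic fields, so that $K_w=F_w\times F_w$. Conjugate them to the same subfield $E_w$. The two idempotents of $K_w$ then cut out the orthogonal decomposition $B_w=E_w\oplus E_wj$. Writing $y=y_++y_-$ accordingly, we have
\begin{equation}\label{split}
Q(y)=\big(q(y_+),q(y_-)\big).
\end{equation}
Write $\nu(y)=(\nu_+,\nu_-)$ in the same order. If $w$ is real and $B_w$ is definite, the values of $\nu(y)$ are exactly the pairs of non-negative numbers with sum $1$.

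Suppose in addition that $B_w$ is a matrix algebra. Let $z_i\in E_w\setminus F_w$ be a fixed point of $E_{i,w}^\times$, and put $u(z)=(z-z_1)/(z-\bar z_1)$. Choose the conjugation above so that it carries $z_2$ to $z_1$. Then
\begin{equation}\label{distance}
u(yz_2)\,\ol{u(yz_2)}=-\nu_-/\nu_+.
\end{equation}
Indeed, after the conjugation, let $e$ be the column vector $(z_1,1)$ and write $ye=ae+b\bar e$. Then $u(yz_1)=-b/a$, while $q(y_+)=a\bar a$ and $q(y_-)=-b\bar b$.

\section{Divisor series}\label{sec divisor}

In this section we define a Dirichlet series in terms of the extension $H/K$ and find its polar part at $s=2$. No geometry is involved.

For a fractional ideal $\fA$ of $K$, let $\rho(\fA)$ be the number of integral ideals of $H$ with relative norm $\fA$. It is a product of local counts $\rho_w(\fA)$ over the finite places $w$ of $F$. Put
$$R(\fA)=\sum_{\fP\text{ inert in }H}(\ord_\fP\fA+1)\,\rho(\fA\fP^{-1})\log\RN\fP.$$
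This is non-negative, and it vanishes unless $\fA$ is integral. Let $\fB$ run over the ideals obtained by multiplying one prime of $K$ above each $v\in\Sigma_f$. Let $K_+^1$ be the set of totally positive $\nu\in K$ with $\Tr_{K/F}\nu=1$. The \emph{divisor series} is
$$J(s)=\sum_\fm J(\fm)\RN\fm^{-s},\qquad J(\fm)=\sum_\fB\sum_{\nu\in K_+^1}R(\nu\fm\fD\fB^{-1}).$$

\begin{thm}\label{divisor series}
The series $J(s)$ converges for $s>2$, and there is a constant $C_J$ such that
$$J(s)=C_J\Big(\frac1{(s-2)^2}+\frac{c_J}{s-2}\Big)+O(1),$$
where
$$c_J=\frac{L'(1,\eta_1)}{L(1,\eta_1)}+\frac{L'(1,\eta_2)}{L(1,\eta_2)}+\frac12\log\frac{d_1d_2}{d_\BB}-\sum_{v\in\Sigma_f}\frac{\log N_v}{N_v+1}-n.$$
\end{thm}

\begin{proof}
It is enough to prove this for the part $J_\fB(s)$ belonging to one $\fB$. Put $\fC=\fD\fB^{-1}$, of norm $d_1d_2/d_\BB$. Let $R_*(\fA)$ be $R(\fA)$ if $\fA$ is prime to $\fB'$, and $0$ otherwise. Let $L_*$ denote Hecke $L$-functions of $K$ without their Euler factors at $\fB'$.

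For an idele $x$ of $K$ with ideal $(x)$, set $W(x)=R_*((x)\fC)\prod_{\tau\mid\infty}e^{-x_\tau}$ if all $x_\tau>0$, and $W(x)=0$ otherwise. Put
$$\Theta(x)=\sum_{\nu\in K^\times}W(\nu x).$$
On ideles we use the measure $dx/|x|$ at real places, and give the local units volume $1$.

\medskip\noindent\emph{Step 1. Restriction to $F$.} We claim that
\begin{equation}\label{mellin}
\int_{F^\times\bs\BA_F^\times}\Theta(x)|x|_F^s\,d^\times x=\Gamma(s)^nJ_\fB(s).
\end{equation}
Unfold the left side to a sum over $\nu\in K^\times/F^\times$ of integrals over $\BA_F^\times$. A class contributes only if $\nu$ has equal signs at each pair of conjugate real places, and then it has a unique representative in $K_+^1$. For this representative the archimedean integral is $\Gamma(s)^n$, and the finite one is $\sum_{\mathfrak a} R_*(\nu\mathfrak a\fC)\RN\mathfrak a^{-s}$, summed over all fractional ideals of $F$.

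If $\nu\mathfrak a\fC$ is integral, then $\mathfrak a=\Tr(\nu\mathfrak a)\subset\Tr(\fD^{-1})$ is integral. At $v\in\Sigma_f$, a local generator $a$ of $\mathfrak a$ is the sum of the two components of $\nu a$, and the component at $\fB$ is divisible by $\varpi$. So $\mathfrak a$ is prime to $\Sigma_f$ if and only if $\nu\mathfrak a\fC$ is prime to $\fB'$. This proves \eqref{mellin}.

\medskip\noindent\emph{Step 2. Mellin transform over $K$.}
Let $\psi$ run over the unitary characters of $K^\times\bs\BA_K^\times$ which are unramified at all finite places and trivial on the diagonal $\RR_{>0}$. Write $\psi_\tau(x)=x^{it_\tau}$ for $x>0$. The vectors $(t_\tau)$ lie in a lattice, and each occurs a bounded number of times. For $\mathrm{Re}\,z>1$ we have
$$G(z,\psi):=\sum_\fA R_*(\fA)\psi(\fA)\RN\fA^{-z}=L_*(z,\psi)L_*'(z,\psi\chi)-L_*'(z,\psi)L_*(z,\psi\chi).$$
To check this, divide both sides by $L_*(z,\psi)L_*(z,\psi\chi)$, which is the series of $\rho\psi$ over the ideals prime to $\fB'$. Both quotients equal $\sum_\fP2x_\fP(1-x_\fP^2)^{-1}\log\RN\fP$, summed over the inert $\fP\nmid\fB'$, with $x_\fP=\psi(\fP)\RN\fP^{-z}$. Therefore
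$$\wh\Theta(z,\psi):=\int_{K^\times\bs\BA_K^\times}\Theta(x)\psi(x)|x|_K^z\,d^\times x=\psi(\fC)^{-1}\,\RN\fC^{z}\,G(z,\psi)\prod_{\tau\mid\infty}\Gamma(z+it_\tau).$$
By Fourier inversion, $\Theta(x)$ is a constant multiple of
$$\sum_\psi\int_{\mathrm{Re}\,z=2}\wh\Theta(z,\psi)\,\psi(x)^{-1}|x|_K^{-z}\,dz.$$
In the strip $\frac12\le \mathrm{Re}\,z\le2$, the gamma factors decay exponentially in $(\mathrm{Im}\,z,(t_\tau))$, while the $L$-functions and their derivatives grow polynomially. So the expression converges absolutely, $\Theta(x)\ll|x|_K^{-2}$, and we may move the line to $\mathrm{Re}\,z=\frac12$.

\medskip\noindent\emph{Step 3. The residues.}
The only poles crossed are at $z=1$, for $\psi=1$ and $\psi=\chi$. There $G(z,1)=-G(z,\chi)$ is a constant multiple of
$$\frac1{(z-1)^2}+\frac{2\ell}{z-1}+O(1),\qquad \ell=\frac{L_*'(1,\chi)}{L_*(1,\chi)}=\frac{L'(1,\chi)}{L(1,\chi)}-\sum_{v\in\Sigma_f}\frac{\log N_v}{N_v+1}.$$
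For $x\in\BA_F^\times$ we have $\chi(x)=1$ and $|x|_K=|x|_F^2$, so the two residues are proportional. There are $2n$ gamma factors. Hence, for some constant $C$,
$$\Theta(x)=C|x|_F^{-2}\big(-\log|x|_F+b\big)+O(|x|_F^{-1}),\qquad b=\ell+\tfrac12\log\RN\fC+n\Gamma'(1).$$
Insert this in \eqref{mellin} for $|x|_F\le1$, and use $\Theta(x)\ll|x|_F^{-4}$ for $|x|_F\ge1$. We find that $\Gamma(s)^nJ_\fB(s)$ is finite, and equals a constant multiple of $(s-2)^{-2}+b(s-2)^{-1}$ up to $O(1)$. Division by $\Gamma(s)^n$ replaces $b$ by $b-n\Gamma'(2)$. As $\Gamma'(2)=1+\Gamma'(1)$, this number is $c_J$.
\end{proof}

\section{Height series}\label{sec height}

The divisors $T_\fm D_1$ and $D_2$ are disjoint on $X$. Let $I_v(\fm)$ be the intersection multiplicity of their closures above a finite place $v$, and put
$$I(\fm)=\sum_{v\nmid\infty}I_v(\fm)\log N_v,\qquad I(s)=\sum_\fm I(\fm)\RN\fm^{-s}.$$
This section is devoted to the following counterpart of Theorem \ref{divisor series}.

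\begin{thm}\label{height series}
There is a constant $C_I>0$ such that
$$I(s)=C_I\Big(\frac1{(s-2)^2}+\frac{c_I+o(1)}{s-2}\Big),\qquad c_I=h_1+h_2-2h_{\ol\CL}(X)+2\frac{\zeta_\Sigma'(2)}{\zeta_\Sigma(2)}.$$
\end{thm}

Throughout the section, $\kappa=\deg L$.

\subsection{Hecke action on the arithmetic Hodge bundle}

\begin{prop}\label{hodge}
We have
$$\sum_\fm\big(\ol\CL\cdot\ol{T_\fm D_1}\big)\RN\fm^{-s}=\delta_1\Big(h_1Z(s)+\zeta_\Sigma'(s)\zeta_\Sigma(s-1)-\zeta_\Sigma(s)\zeta_\Sigma'(s-1)\Big).$$
\end{prop}

\begin{proof}
We first show that, for $v\notin\Sigma$ and any divisor $D$ on $X$,
\begin{equation}\label{Tv}
\ol\CL\cdot\ol{T_vD}-(N_v+1)\,\ol\CL\cdot\ol D=(N_v-1)\deg(D)\log N_v.
\end{equation}
The left side is the degree of $p_2^*\ol\CL-p_1^*\ol\CL$ on $p_1^*\ol D$. The identification $p_1^*L=p_2^*L$ is an isometry, so this difference is a vertical divisor. Its contribution above a finite place $w$ can be computed at a small level which is maximal at $v$ and $w$. If $w\ne v$, both projections are \'etale, and the contribution is zero.

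Above $v$, work over $\breve O_v$ on one connected component of $\CY$. The map $p_1$ is \'etale on the generic fiber and at the generic point of $C_1$, so $\omega_\CY=p_1^*\omega_{\CX'}+kC_2$ for some integer $k$. Take degrees on $C_1$. Adjunction gives $\omega_\CY\cdot C_1=\deg\omega_{C_1}+C_1\cdot C_2$, while $p_1^*\omega_{\CX'}\cdot C_1=\deg\omega_{C_1}$. Since $C_1\cdot C_2>0$, we get $k=1$. The same argument applies to $p_2$, and so
$$p_2^*\omega_{\CX'}-p_1^*\omega_{\CX'}=C_2-C_1.$$
Now $p_{1*}(C_2-C_1)$ is $N_v-1$ times the special fiber, and \eqref{Tv} follows.

To pass to all $\fm$, let $\varepsilon^2=0$ and put $\phi(D)=\deg D+\varepsilon\,\ol\CL\cdot\ol D$. Then \eqref{Tv} says that $\phi(T_vD)=(N_v^{-\varepsilon}+N_v^{1+\varepsilon})\phi(D)$, and we also have $\phi(S_vD)=\phi(D)$. By \eqref{euler},
$$\sum_\fm\phi(T_\fm D)\RN\fm^{-s}=\zeta_\Sigma(s+\varepsilon)\,\zeta_\Sigma(s-1-\varepsilon)\,\phi(D).$$
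Take $D=D_1$ and compare the coefficients of $\varepsilon$.
\end{proof}

\subsection{Line bundles of degree zero}

Let $v\in\Sigma$ and $B=B(v)$. Let $\mathcal S_v$ be $X_v(\CC)$ if $v$ is real. If $v$ is finite, let it be the finite set $B^\times\bs B_{\BA_f}^\times/\GL_2(O_{F_v})U^v$. Let $\mu_v$ be the probability measure on $\mathcal S_v$ induced by a Haar measure. For real $v$ it equals $c_1(\ol\CL)/\kappa$.

The functions $\psi\circ q$, for narrow class characters $\psi$ of $F$, span a subspace of $L^2(\mathcal S_v)$. Its orthogonal complement $L_0^2$ comes from infinite-dimensional automorphic representations of $B^\times$. These transfer to cuspidal representations of $\GL_2$ by Jacquet--Langlands \cite{JL}, so their normalized Satake parameters at $w$ have absolute value at most $N_w^{1/4}$ by Gelbart--Jacquet \cite{GJ}. Hence
\begin{equation}\label{gap}
\|T_\fm\|\ll\RN\fm^{4/5}
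\end{equation}
on $L_0^2$, and likewise on the space of holomorphic differentials of $X_v(\CC)$ for real $v$. Any exponent below $1$ would suffice for us.

\begin{lem}\label{equi}
For every smooth function $f$ on $\mathcal S_v$ and every $x\in\mathcal S_v$,
$$\sum_\fm f(T_\fm x)\RN\fm^{-s}=Z(s)\int f\,d\mu_v+O(1).$$
\end{lem}

\begin{proof}
For $f=\psi\circ q$, the sum is $f(x)L(s,\psi)L(s-1,\psi)$ with the Euler factors at $\Sigma_f$ removed. This is $Z(s)$ if $\psi=1$, and it is bounded otherwise. For $f\in L_0^2$ we have $\|T_\fm f\|_\infty\ll_f\RN\fm^{4/5}$, so the sum is bounded. In the real case, this estimate follows from \eqref{gap} applied to $f$ and $\Delta f$, together with the Sobolev inequality $\|f\|_\infty\ll\|f\|_2+\|\Delta f\|_2$.
\end{proof}

\begin{prop}\label{degree zero}
Let $\ol\CN$ be a $\QQ$-line bundle on $\CX$ with a smooth metric, of degree zero on $X$. Then
$$\sum_\fm\big(\ol\CN\cdot\ol{T_\fm D_1}\big)\RN\fm^{-s}=\frac{\delta_1}{\kappa}\,(\ol\CN\cdot\ol\CL)\,Z(s)+O(1).$$
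\end{prop}

\begin{proof}
As $X$ is connected, $\CN$ has degree zero on each geometric component of $X$. So its generic fiber has a \emph{flat} extension, that is, one with zero curvature and with degree zero on every vertical curve. Outside $\Sigma_f$ the connected components of the fibers are irreducible, so vertical divisors there are themselves flat. Thus $\ol\CN$ is a sum of bundles of the following three types.

\medskip\noindent\emph{A metric on the trivial bundle.} This is Lemma \ref{equi} at the real places, with $f=-\log\|1\|$.

\medskip\noindent\emph{A flat bundle.} In this case $D\mapsto\ol\CN\cdot\ol D$ factors through a linear form $\lambda$ on $\Pic(X)_\QQ$, and $\lambda(L)=\ol\CN\cdot\ol\CL$. Write $D_1=(\delta_1/\kappa)L+D^0$. The first summand gives the main term, because $T_\fm L=\sigma_1(\fm)L$. The class $D^0$ has degree zero, so $T\mapsto\lambda(TD^0)$ extends to a linear form on $\End(\Jac X)\otimes\RR$. This finite-dimensional algebra acts faithfully on holomorphic differentials. So \eqref{gap} gives $\lambda(T_\fm D^0)\ll\RN\fm^{4/5}$, and $D^0$ contributes $O(1)$.

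\medskip\noindent\emph{A vertical divisor $V$ above $v\in\Sigma_f$.} Pull $V$ back to $\CM_v\times\BB_f^{v\times}/U^v$. Its multiplicities form a $B^\times$-invariant function $f$ on the set of lines of the special fiber. The lines of $\CM_v$ are indexed by pairs of a vertex and an integer. The group $\GL_2(F_v)$ has two orbits on these pairs, each isomorphic to $\GL_2(F_v)/\GL_2(O_{F_v})$, and translation by $1\in\ZZ$ exchanges them. So $f$ is a pair of functions $f_0,f_1$ on $\mathcal S_v$.

At small level the dualizing sheaf has the same degree $N_v-1$ on every line, and all lines have the same Haar mass. Therefore
$$\frac{V\cdot\ol\CL}{\kappa}=\log N_v\int\frac{f_0+f_1}2\,d\mu_v.$$
By \S\ref{sec CM}, each geometric point of $T_\fm D_1$ lifts to an $\breve O_v$-point lying on a single line. It contributes to $V\cdot\ol{T_\fm D_1}$ the value of $f$ on that line, times $\log N_v$. The divisor $D_1$ is stable under translation by $1\in\ZZ$, so it has degree $\delta_1/2$ over each copy of $\mathcal S_v$. Apply Lemma \ref{equi} to $f_0$ and $f_1$.
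\end{proof}

\subsection{Average of the Green's function}

Choose a smooth metric on $\CO(\ol D_2)$, and let $g_\sigma=-\log\|1\|$ be the Green's function at a real place $\sigma$. Scale the metric so that $\int g_\sigma\,d\mu_\sigma=0$ for all $\sigma$. Call the resulting hermitian $\QQ$-line bundle $\wh D_2$.

\begin{prop}\label{green}
For each real place $\sigma$, we have $\sum_\fm g_\sigma(T_\fm D_1)\RN\fm^{-s}=o(Z(s))$.
\end{prop}

\begin{proof}
View $\mu^{(s)}=(\delta_1Z(s))^{-1}\sum_\fm\RN\fm^{-s}\,T_\fm D_1$ as a probability measure on $X_\sigma(\CC)$. It tends weakly to $\mu_\sigma$ by Lemma \ref{equi}. Only the logarithmic singularities of $g_\sigma$ need attention. We claim that, for the hyperbolic distance and uniformly in $0<\epsilon\le1$ and $Y\ge1$,
\begin{equation}\label{near}
\sum_{\RN\fm\le Y}\#\{x\in T_\fm D_1:\ \dist(x,D_2)\le\epsilon\}\ll\epsilon^2Y^2,
\end{equation}
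where points are counted with multiplicity. Granting this, partial summation shows that the $\epsilon$-neighborhood of $D_2$ has $\mu^{(s)}$-measure $O(\epsilon^2)$, uniformly in $s$. A dyadic decomposition then bounds the integral of $|g_\sigma|$ over this neighborhood by $O(\epsilon^2\log(2/\epsilon))$. Hence $\int g_\sigma\,d\mu^{(s)}\to\int g_\sigma\,d\mu_\sigma=0$.

To prove \eqref{near}, fix points $[z_i,\beta_i]$ of $D_i$ and let $B=B(\sigma)$. Suppose that a point $[z_1,\beta_1b]$ of $T_\fm[z_1,\beta_1]$ is within $\epsilon$ of $[z_2,\beta_2]$. Then there is $y\in B^\times$ with
$$y\beta_2U=\beta_1bU,\qquad\dist(z_1,yz_2)\le\epsilon.$$
The element $y$ determines $bU$. It lies in the fixed lattice $\Lambda=B\cap\beta_1O_{\BB_f}\beta_2^{-1}$, and $|\RN_{F/\QQ}q(y)|\ll Y$. After multiplying $y$ by a unit of $O_F$, all conjugates of $q(y)$ are $O(Y^{1/n})$. By \eqref{split} and \eqref{distance}, the $2n$ conjugates of $\nu(y)$ are bounded, and a specified one above $\sigma$ is $O(\epsilon^2)$.

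Identify $B$ with $H$ by $\lambda\mapsto\lambda\cdot1$, so that $Q(\lambda)=\lambda\bar\lambda\,Q(1)$. Our bounds on $Q(y)=q(y)\nu(y)$ place $y$ in a polydisc of $H\otimes\RR=\CC^{2n}$, centered at $0$, of volume $O(\epsilon^2Y^2)$. The norms of nonzero elements of $\Lambda$ are bounded below. So there is $c_0>0$ such that every polydisc of volume at most $c_0$, whatever its center and radii, contains at most one point of $\Lambda$. If our polydisc has volume at most $c_0$, it contains no nonzero lattice point. Otherwise it is covered by $O(\epsilon^2Y^2)$ translates of a homothetic polydisc of volume $c_0$. In both cases \eqref{near} follows.
\end{proof}

\subsection{The polar part}

\begin{proof}[Proof of Theorem \ref{height series}]
Put $\ol\CN=\wh D_2-(\delta_2/\kappa)\ol\CL$. It has degree zero, and our normalization of $g_\sigma$ gives
$$\ol\CN\cdot\ol\CL=\delta_2\big(h_2-2h_{\ol\CL}(X)\big).$$
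Computing $\wh D_2\cdot\ol{T_\fm D_1}$ in two ways, we get
$$I(\fm)+\sum_\sigma g_\sigma(T_\fm D_1)=\frac{\delta_2}{\kappa}\,\ol\CL\cdot\ol{T_\fm D_1}+\ol\CN\cdot\ol{T_\fm D_1}.$$
Sum against $\RN\fm^{-s}$. By Propositions \ref{hodge}, \ref{degree zero} and \ref{green},
$$I(s)=\frac{\delta_1\delta_2}{\kappa}\Big(\big(h_1+h_2-2h_{\ol\CL}(X)+o(1)\big)Z(s)+\zeta_\Sigma'(s)\zeta_\Sigma(s-1)-\zeta_\Sigma(s)\zeta_\Sigma'(s-1)\Big).$$
Let $a>0$ be the residue of $\zeta_\Sigma$ at $1$. Then $\zeta_\Sigma(s-1)=a(s-2)^{-1}+O(1)$ and $-\zeta_\Sigma'(s-1)=a(s-2)^{-2}+O(1)$. The theorem follows, with $C_I=a\,\zeta_\Sigma(2)\delta_1\delta_2/\kappa$.
\end{proof}

\section{Comparison of the two series}\label{sec comparison}

We now show that the two series are proportional, and deduce Theorem \ref{main}.

\begin{thm}\label{factorization}
Let $h_F$ be the class number of $F$. For every $\fm$,
$$I(\fm)=2^{|\Sigma_f|-2}\,h_F\,J(\fm).$$
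\end{thm}

If a finite place $v$ splits in $E_1$ or $E_2$, then $I_v(\fm)=0$ by \S\ref{sec CM}: a common reduction would be ordinary, and it would force $E_1\simeq E_2$. No prime of $K$ above such a place is inert in $H$, so $v$ does not contribute to $J(\fm)$ either. In the next two subsections we fix a finite place $v$ nonsplit in both $E_i$, and embed both fields in $B=B(v)$.

\subsection{Decomposition into local sums}

For $\nu\in K_+^1$, put
$$Y(\nu)=\{y\in B^\times:\nu(y)=\nu\},\qquad Y_w(\nu)=\{y\in B_w^\times:\nu(y)=\nu\}.$$
Since $B$ is totally definite, the sets $Y(\nu)$ partition $B^\times$. For finite $w$, write
$$[Y_w(\nu)]=O_{E_{1,w}}^\times\bs Y_w(\nu)/O_{E_{2,w}}^\times.$$

\begin{lem}\label{orbits}
Let $\nu\in K_+^1$.
\begin{enumerate}[(1)]
\item The set $Y(\nu)$ is empty or a torsor under $(E_1^\times\times E_2^\times)/F^\times$, acting by $y\mapsto t_1^{-1}yt_2$. The same holds over each $F_w$.
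\item If $Y_w(\nu)$ is nonempty for all finite $w$, then $Y(\nu)$ is nonempty.
\item Let $w$ be finite, let $\Lambda=O_{H,w}\,y_0$ be a lattice in $B_w$, and put $\fQ=Q(y_0)O_{K,w}$. The number of classes $y\in[Y_w(\nu)]$ with $y\in\Lambda$ and $\ord_wq(y)=\ord_w\fm$ is $\rho_w(\nu\fm\fQ^{-1})$. The dual of $\Lambda$ for $\tr(x\bar y)$ is $(\fQ\fD)^{-1}\Lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An element of $Y(\nu)$ is a basis of $B$ over $H$, so the action is free. Two elements differ by some $\lambda\in H^\times$ with $\lambda\bar\lambda\in F^\times$. Let $s_i$ be the involution of $H$ which conjugates only the factor $E_i$. The relation $s_1(\lambda\bar\lambda)=\lambda\bar\lambda$ says that $\lambda/s_1\lambda$ is fixed by $s_2$. It is thus an element of $E_1$ of norm one, and equals $t_1/\bar t_1$ by Hilbert's Theorem 90. Then $\lambda/t_1$ is fixed by $s_1$, so it lies in $E_2^\times$. The local proof is identical.

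(2) Let $\theta\in K^\times$ have trace zero. For invertible $y$, the condition $\nu(y)=\nu$ is the vanishing of the quadratic form $\Tr_{K/F}(\theta Q(y)/\nu)$. This form is isotropic at the finite places by assumption, and at the real places by \eqref{split}. By Hasse--Minkowski it has a nonzero zero in $B$, which is invertible as $B$ is a division algebra.

(3) Send $y=\lambda y_0$ to the integral ideal $\lambda O_{H,w}$, which has norm $\nu\fm\fQ^{-1}$. Conversely, take an integral ideal of this norm, and a local generator $m$ of $\fm$. Units of $K_w$ are norms of units of $H_w$, so the ideal has a generator $\lambda$ with $Q(\lambda y_0)=\nu m$. Taking traces gives $q(\lambda y_0)=m$. So the map is surjective.

By (1), two elements with the same image differ by a unit of $O_{H,w}$ of the form $t_1\otimes t_2$. Then $\ord_w\phi_1(t_1)=-\ord_w\phi_2(t_2)$ for all $F_w$-homomorphisms $\phi_i:E_{i,w}\to\ol F_w$. This common value is an integer, because one of the $E_i$ is unramified at $w$. After moving a scalar from $t_1$ to $t_2$, both are units. So the map is injective on classes.

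The last assertion follows from $\tr(x\bar y)=\Tr_{H/F}\langle x,y\rangle$, since $H/F$ has different $\fD O_H$.
\end{proof}

Let $A_i=\prod_w'A_{i,w}$ be the set attached to $E_i$ in \S\ref{sec CM}. Define a kernel $k=\prod_wk_w$ on pairs of points of $\CM_v\times\BB_f^{v\times}/U^v$ as follows, where $T_{\fm_w}$ is the local Hecke operator (the identity if $w\nmid\fm$). For $w\ne v$, let $k_w(a,a')\in\{0,1\}$ be the multiplicity of $a'$ in $T_{\fm_w}a$. At $v$, let $k_v(a,a')=i(T_{\fm_v}a,a')$. Each $k_w$ is invariant under $B_w^\times$.

Define the local sum
$$O_w(\nu)=\sum_{(a_1,a_2)\in F_w^\times\bs(A_{1,w}\times A_{2,w})}k_w(a_1,ya_2),\qquad y\in Y_w(\nu),$$
and put $O_w(\nu)=0$ if $Y_w(\nu)$ is empty. By Lemma \ref{orbits}(1), it does not depend on $y$. If $w\notin\Sigma$, the same lemma gives, for any base points $a_i\in A_{i,w}$,
\begin{equation}\label{base points}
O_w(\nu)=\sum_{y\in[Y_w(\nu)]}k_w(a_1,ya_2).
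\end{equation}

\begin{lem}\label{unfold}
We have $\displaystyle I_v(\fm)=h_F\sum_{\nu\in K_+^1}\prod_{w\nmid\infty}O_w(\nu)$.
\end{lem}

\begin{proof}
Under \eqref{unif}, the point of $X$ represented by $a_2$ pulls back to the divisor $\sum_{y\in B^\times/O_F^\times}ya_2$. This also holds at elliptic points, where the repetitions in the sum account for the ramification. By the projection formula,
$$I_v(\fm)=\frac1{[O_{E_1}^\times:O_F^\times][O_{E_2}^\times:O_F^\times]}\sum_{a_1\in E_1^\times\bs A_1}\ \sum_{a_2\in E_2^\times\bs A_2}\ \sum_{y\in B^\times/O_F^\times}k(a_1,ya_2).$$
Let $(E_1^\times/O_F^\times)\times(E_2^\times/O_F^\times)$ act on triples by $(a_1,a_2,y)\mapsto(t_1a_1,t_2a_2,t_1yt_2^{-1})$. The stabilizer of $y$ is the diagonal $F^\times/O_F^\times$, which acts freely on $A_1\times A_2$. So the action on triples is free. The stabilizer of $(a_1,a_2)$ has order equal to the denominator above. Hence $I_v(\fm)$ is the sum of $k(a_1,ya_2)$ over the orbits of triples, that is,
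$$I_v(\fm)=\sum_{y\in E_1^\times\bs B^\times/E_2^\times}\ \sum_{F^\times\bs(A_1\times A_2)}k(a_1,ya_2).$$
The group of fractional ideals of $F$ acts freely on $A_1\times A_2$ and preserves the summand. So the inner sum is $h_F\prod_wO_w(\nu(y))$. Now use Lemma \ref{orbits}(1) and (2).
\end{proof}

\subsection{Explicit local sums}

Let $n_v\in\{1,2\}$ be the number of primes of $K$ above $v$.

\begin{lem}\label{local}
There is a prime $\fP$ of $K$ above $v$ such that the following hold for all $\nu\in K_+^1$.
\begin{enumerate}[(1)]
\item If $w\ne v$ and $w\notin\Sigma$, then $O_w(\nu)=\rho_w(\nu\fm\fD)$.
\item If $w\ne v$ and $w\in\Sigma_f$, then $O_w(\nu)=2\sum_{\mathfrak R}\rho_w(\nu\mathfrak R^{-1})$, summed over the two primes $\mathfrak R$ of $K$ above $w$.
\item If $v\in\Sigma_f$, then $O_v(\nu)=\ord_\fP(\nu)\,\rho_v(\nu\fP^{-2})$.
\item If $v\notin\Sigma$, then $O_v(\nu)=\frac{n_v}4\big(\ord_\fP(\nu\fm\fD)+1\big)\rho_v(\nu\fm\fD\fP^{-1})$.
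\end{enumerate}
\end{lem}

\begin{proof}
(1) Conjugate the embeddings so that both base points in \eqref{base points} are $U_w$. Then the sum counts the classes $y\in O_{\BB_w}$ with $\ord_wq(y)=\ord_w\fm$. The lattice $O_{\BB_w}$ is stable under $O_{H,w}$ and self-dual, so Lemma \ref{orbits}(3) applies with $\fQ=\fD^{-1}$.

(2) If $y\in Y_w(\nu)$, the sum counts the pairs of integers with $a_1=a_2+\ord_wq(y)$ modulo even translations, so it equals $2$. In \eqref{split}, the nonzero values of $q(y_+)$ are all the elements of even valuation, and those of $q(y_-)$ are all the elements of odd valuation. So $Y_w(\nu)$ is nonempty exactly when the valuations of $\nu_+$ and $\nu_-$ have opposite parity. As $\nu_++\nu_-=1$, this means that one is a unit and the other has odd positive valuation. The indicator function of this condition is $\sum_{\mathfrak R}\rho_w(\nu\mathfrak R^{-1})$.

(3) Write $A_{i,v}=\{z_i\}\times\ZZ$. As in (2), we get $O_v(\nu)=2\,i(z_1,yz_2)$ for $y\in Y_v(\nu)$. This time $Y_v(\nu)$ is nonempty exactly when the valuations of $\nu_\pm$ have the same parity. The residue disc of $z_1$ in $\wh\Omega$ is $|u|<1$, and $u$ is a coordinate on it. To see this, move $z_1$ by $\GL_2(F_v)$ to a generator of $O_{E_{1,v}}$, which changes $u$ only by a unit. By \eqref{distance},
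$$2\,i(z_1,yz_2)=\max\{0,\ord_v(\nu_-/\nu_+)\}.$$
So $O_v(\nu)$ vanishes unless $\nu_+$ is a unit and $\ord_v\nu_-$ is even and positive, and then it equals $\ord_v\nu_-$. Take for $\fP$ the prime corresponding to $\nu_-$.

(4) Put $r=\ord_v\fm$. Recall that $E_{2,v}$ is unramified, so every $ya_2$ in \eqref{base points} is an $\breve O_v$-point. In both cases below we place $a_1$ and $a_2$ in the same disc. Then only the classes with $\ord_vq(y)=r$ contribute, and they lie in $O_{B_v}$. We will check that the lattice $O_{B_v}$ has $\fQ=\fP\fD^{-1}$, and that each such class satisfies
\begin{equation}\label{multiplicity}
k_v(a_1,ya_2)=\frac{n_v}4\big(\ord_\fP(Q(y)\fD)+1\big).
\end{equation}
Since $Q(y)$ generates $\nu\fm$ at $v$, the formula then follows from Lemma \ref{orbits}(3).

\medskip\noindent\emph{Inert case: $v$ is inert in $E_1$, and $n_v=2$.} By (G1) we may conjugate so that $a_1=a_2$ and $E_{1,v}=E_{2,v}=E_v$. Write $O_{B_v}=O_{E_v}\oplus O_{E_v}j$ with $\ord_vq(j)=1$. By \eqref{split}, $\fQ$ is the prime $\fP$ corresponding to the second summand, and $\fD$ is trivial at $v$. Write $\ord_vq(y_-)=2l+1$. The right side of \eqref{multiplicity} is $l+1$.

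The sublattices of $O_{E_v}$ of colength $r$ have conductors $c\le r$ with $c\equiv r \pmod 2$. For each such $c>0$ there are $N_v^{c-1}(N_v+1)$ of them, and by (G2) they contribute $1$ in total. If $r$ is odd, then $r=2l+1$, and the sum is $(r+1)/2=l+1$. If $r$ is even, the positive conductors contribute $r/2$. The remaining lattice $\varpi^{r/2}O_{E_v}$ contributes $i(a_1,\varpi^{-r/2}ya_1)=l+1-r/2$ by (G1). The sum is again $l+1$.

\medskip\noindent\emph{Ramified case: $v$ is ramified in $E_1$, and $n_v=1$.} A uniformizer $\pi$ of $E_{1,v}$ is also a uniformizer of $H_v$ and of $B_v$. Using a power of $\pi$, choose $a_1$ in the disc of $a_2$. The dual of $O_{B_v}$ is $\pi^{-1}O_{B_v}$, so $\fQ=\fP\fD^{-1}$. As $\pi^{-r}y$ generates $O_{B_v}$ over $O_{H,v}$, we have $\ord_\fP(Q(y)\fD)=2r+1$. So the right side of \eqref{multiplicity} is $(r+1)/2$. For each $c=0,\dots,r$, there are $N_v^c$ sublattices of $O_{E_{1,v}}$ of colength $r$ and conductor $c$, and by (G2) they contribute $1/2$ in total. This proves \eqref{multiplicity}.
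\end{proof}

\begin{proof}[Proof of Theorem \ref{factorization}]
Insert Lemma \ref{local} in Lemma \ref{unfold}. Expanding the product over $\Sigma_f$ gives a sum over $\fB$. With $\fA=\nu\fm\fD\fB^{-1}$, we obtain
$$I_v(\fm)=2^{|\Sigma_f|-2}h_F\cdot n_v\sum_\fB\sum_{\nu\in K_+^1}(\ord_\fP\fA+1)\,\rho(\fA\fP^{-1}).$$
If $v\in\Sigma_f$, the lemma yields only the terms with $\fP\mid\fB$. The other terms vanish, since an element of trace $1$ is not divisible by $\fP\fP'$.

Conjugating $\nu$ and $\fB$ over $F$ shows that the double sum is unchanged when $\fP$ is replaced by $\fP'$. So the factor $n_v$ may be replaced by a sum over the primes $\fP$ above $v$. Multiply by $\log N_v=\log\RN\fP$ and sum over $v$.
\end{proof}

\subsection{Proof of the main theorem}

\subsubsection*{Logarithmic derivative}

By Theorem \ref{factorization}, $I(s)$ is a constant multiple of $J(s)$. Since $C_I\ne0$, Theorems \ref{divisor series} and \ref{height series} give $c_I=c_J$. Explicitly,
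\begin{equation}\label{relation}
h_1+h_2-2h_{\ol\CL}(X)+2\frac{\zeta_\Sigma'(2)}{\zeta_\Sigma(2)}
=\sum_{i=1}^2\frac{L'(1,\eta_i)}{L(1,\eta_i)}+\frac12\log\frac{d_1d_2}{d_\BB}-\sum_{v\in\Sigma_f}\frac{\log N_v}{N_v+1}-n.
\end{equation}

Let $d_F$ be the discriminant of $F$ and $\gamma$ Euler's constant, and put
$$c_F=\log d_F-n(\gamma+\log2\pi).$$
The function $(d_Fd_i)^{s/2}\big(\pi^{-s/2}\Gamma(\frac{s+1}2)\big)^nL(s,\eta_i)$ is invariant under $s\mapsto1-s$. Hence $-L'(0,\eta_i)/L(0,\eta_i)=L'(1,\eta_i)/L(1,\eta_i)+\log d_i+c_F$, and Theorem \ref{height CM} reads
$$h_i=\frac{L'(1,\eta_i)}{L(1,\eta_i)}+\frac12\log(d_id_\BB)+c_F.$$
We also have
$$\frac{\zeta_\Sigma'(2)}{\zeta_\Sigma(2)}=\frac{\zeta_F'(2)}{\zeta_F(2)}+\sum_{v\in\Sigma_f}\frac{\log N_v}{N_v^2-1}.$$
Substitute these in \eqref{relation}. Everything that depends on $E_1$ or $E_2$ cancels, and we are left with
$$h_{\ol\CL}(X)=\frac{\zeta_F'(2)}{\zeta_F(2)}+c_F+\frac n2+\sum_{v\in\Sigma_f}\Big(\frac34+\frac1{N_v^2-1}+\frac1{2(N_v+1)}\Big)\log N_v.$$
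The coefficient of $\log N_v$ is $\frac34+\frac1{2(N_v-1)}=\frac{3N_v-1}{4(N_v-1)}$.

\subsubsection*{Functional equation}

The invariance of $d_F^{s/2}\big(\pi^{-s/2}\Gamma(\frac s2)\big)^n\zeta_F(s)$ under $s\mapsto1-s$ gives
$$\frac{\zeta_F'(2)}{\zeta_F(2)}+c_F=-\frac{\zeta_F'(-1)}{\zeta_F(-1)}-n.$$
Therefore
$$h_{\ol\CL}(X)=-\frac{\zeta_F'(-1)}{\zeta_F(-1)}-\frac n2+\sum_{v\in\Sigma_f}\frac{3N_v-1}{4(N_v-1)}\log N_v,$$
which is Theorem \ref{main}. \qed

\end{document}
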